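\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\E}{\mathop{\mathsf{E}}\nolimits}
\renewcommand{\P}{\mathop{\mathsf{P}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leb}{\mathcal{L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A greedy connected allocation to Poisson points in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives an elementary proof of Krikun's theorem that the planar
Poisson process has a translation-equivariant allocation with connected
territories of equal area. The points pick their territories greedily, from a
fixed list of shapes, inside larger and larger discs. The territories are
bounded simple polygons, so the proof also answers a question of Holroyd and
Martin.
\end{abstract}

\section{The problem}

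Let $X$ be a locally finite subset of $\R^2$. As in \cite{HHP}, its points
are \emph{centers}, arbitrary points of the plane are \emph{sites}, and $\leb$
denotes area. By an \emph{allocation} (with appetite $1$) we mean a measurable
map $\psi:\R^2\to X\cup\{\infty\}$ under which the \emph{territory}
$\psi^{-1}(\xi)$ of each center $\xi$ has area at most $1$. When this area
equals $1$ the center is \emph{sated}. The sites sent to $\infty$ are
\emph{unclaimed}. A measurable rule $X\mapsto\psi_X$ is
\emph{translation-equivariant} if $\psi_{X+v}(x+v)=\psi_X(x)+v$ for all
$x,v\in\R^2$. Such a rule may use no randomness other than $X$.

Hoffman, Holroyd and Peres \cite{HHP} asked:
\emph{for a Poisson process of intensity~$1$ in the plane, can a
translation-equivariant rule sate every center with a connected territory?}

Krikun \cite{Krikun} showed that it can. His proof combines Alexander's
theorem that the minimal spanning forest is a one-ended tree \cite{Alexander},
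the Riemann map of the complement of this tree, its extension to the boundary,
and a stable allocation in the half-plane. Holroyd and Martin \cite{HM} later
gave an elementary construction with bounded connected territories. It needs
additional randomness, in the form of a nested sequence of randomly shifted
grids, and so does not give Krikun's theorem. They left open whether bounded
connected territories can be obtained from $X$ alone, and suggested using a
deterministic hierarchy of partitions of the plane.

Here we obtain Krikun's theorem, with bounded territories, using no infinite
tree, conformal map, stable allocation or hierarchy of partitions. Serving the
centers one at a time with thickened grid trees is the idea of \cite{HM}. Our
observation (Lemma~\ref{lem.stuck}) is that it is enough to do this inside
discs which are disjoint at each scale and cover a fixed fraction of the
plane, however small. Discs of different scales may overlap in any way. We
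place the discs at close pairs of centers, as Holroyd and Peres do in
\cite{HP}, and we conclude by mass transport, as in \cite{HHP,Krikun}.

Two textbook properties of the Poisson process $X$ of intensity $1$ are used
\cite[Chapters 4 and 8]{LP}. The first is ergodicity: a translation-invariant
event has probability $0$ or $1$. The second is the Mecke formula: for
measurable $f\ge0$,
\begin{equation}\label{eq.mecke}
\E\sum_{\xi,\eta\in X,\ \xi\ne\eta} f(\xi,\eta,X)
 =\iint \E f(x,y,X\cup\{x,y\})\,dx\,dy .
\end{equation}

\section{Construction of the allocation}

We write $B(x,r)$ for an open disc, and call a connected open subset of the
plane a \emph{domain}.

We begin with the possible territories. Let $h=1/n$ for a positive integer
$n$, and let $T$ be a finite subtree of the square grid $h\Z^2$, with $N$
vertices, one of which is $0$. Regard $T$ as a union of segments and put
\[ T_t=T+[-t,t]^2,\qquad 0<t<h/2 . \]
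This set is built from a square of side $2t$ by adding the other vertices of
$T$ one leaf at a time. Each new leaf attaches a $2t\times h$ rectangle, which
meets the previous set exactly in one of its short sides. By induction, $T_t$
is a compact region bounded by a simple closed polygonal curve, and its area
is $4t^2+2(N-1)ht$. As $t$ runs over $(0,h/2)$, this area increases from $0$
to $Nh^2$. So if $Nh^2>1$, exactly one of the sets $T_t$ has area $1$; we call
it a \emph{shape}. There are countably many shapes, and we fix a list
$P_1,P_2,\dots$ of them. A \emph{tile} is a translate of a shape.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=8mm,y=8mm]
\def\tree{(0,0)--(4,0) (1,0)--(1,2) (0,2)--(2,2) (0,1)--(1,1)
          (2,1)--(2,2) (3,0)--(3,2) (3,2)--(4,2) (4,0)--(4,1)}
\draw[line width=6.3mm,line cap=rect] \tree;
\draw[white,line width=6mm,line cap=rect] \tree;
\draw[gray!40,line width=4mm,line cap=rect] \tree;
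\draw \tree;
\fill (1,0) circle (2pt);
\end{tikzpicture}
\caption{A tile (shaded). A path can get around it by following the boundary
of a slightly thicker copy.}
\end{figure}

The following is a variant of \cite[Lemma 2]{HM}.

\begin{lemma}\label{lem.tiles}
Let $U$ be a domain.
\begin{itemize}
\item[(a)] If $\xi\in U$ and $\leb U>1$, then $\xi+P_j\subset U$ for some $j$.
\item[(b)] If $K\subset U$ is a tile or a single point, then $U\setminus K$ is
a domain.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may take $\xi=0$. Choose finitely many closed discs in $U$ whose union
has area greater than $1$, and join them to $0$ by paths in $U$. This gives a
compact connected set $C\subset U$. Let $V$ be the set of $z\in h\Z^2$ for
which the square $z+[-h/2,h/2]^2$ meets $C$. For small $h$ all these squares
lie in $U$. The set $V$ contains $0$, and it is connected in the grid because
$C$ is connected (if $C$ passes through a corner, it meets all four squares
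there). Let $T$ be a spanning tree of $V$. Since $|V|h^2\ge\leb C>1$, the tree
$T$ gives a shape, and this shape lies in the union of the squares.

(b) Join two points $x,y\in U\setminus K$ by a path in $U$. Enlarge $K$ to
$K'=K+[-\varepsilon,\varepsilon]^2$. For small $\varepsilon$, the set $K'$
lies in $U$, misses $x$ and $y$, and is a square or a translate of some $T_t$.
So $\partial K'$ is a closed curve in $U\setminus K$. If the path meets $K'$,
replace the part between its first and last visits by an arc of
$\partial K'$.
\end{proof}

Next we choose the discs. For $k\ge1$ put $r_k=4^k$, and call an unordered
pair of distinct centers a \emph{$k$-pair} if they are less than $1/(10r_k)$
apart. The midpoint $s$ of a $k$-pair is a \emph{$k$-seed} if no other
$k$-pair has its midpoint within distance $2r_k$ of $s$. In that case
$B(s,r_k)$ is a \emph{$k$-disc}. For each $k$, the $k$-discs are pairwise
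disjoint. We say that $k$ is \emph{good} if the disc $W_k=B(0,r_k/4)$ contains
a $k$-seed.

\begin{lemma}\label{lem.seeds}
For the Poisson process, with positive probability infinitely many $k$ are
good.
\end{lemma}

\begin{proof}
Write $r=r_k$ and $\delta=1/(10r)$. By \eqref{eq.mecke}, the midpoints of
$k$-pairs have intensity $\mu=\pi\delta^2/2$. Fix two points $x,y$ with
$0<|x-y|<\delta$. Their midpoint is a $k$-seed of $X\cup\{x,y\}$ unless some
$k$-pair of $X$ has its midpoint within $2r$ of it, or some point of $X$ is
within $\delta$ of $x$ or $y$. The probability of such an obstruction is at
most
\[ 4\pi r^2\mu+2\pi\delta^2\le\frac{\pi^2}{50}+\frac{\pi}{50}<\frac12 . \]
By \eqref{eq.mecke} again, the expected number of $k$-seeds in $W_k$ is at
least $\frac12\mu\,\leb W_k=\pi^2/6400$. There is never more than one, so each
$k$ is good with probability at least $\pi^2/6400$. By Fatou's lemma the same
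bound holds for the event that infinitely many $k$ are good.
\end{proof}

Now run the following \emph{greedy procedure}. At the start no center has a
tile. At stage $k=1,2,\dots$, in each $k$-disc $D$:
\begin{itemize}
\item The finitely many centers in $D$ that have no tile take one turn each,
in lexicographic order.
\item On its turn, $\xi$ takes the first of the tiles
$\xi+P_1,\ \xi+P_2,\dots$ that lies in $D$, contains no other center, and is
disjoint from all tiles already taken. It keeps this tile forever.
\item If there is no such tile, $\xi$ waits for a later stage.
\end{itemize}
Different $k$-discs are disjoint, so they do not interfere with one another.
The tiles taken are pairwise disjoint, and each contains its owner and no
other center. Those taken by the end of stage $k$ have diameter less than
$2r_k$, so only finitely many of them meet any bounded set.

Let $\psi(x)=\xi$ if $x$ lies in the tile of $\xi$, and let $\psi(x)=\infty$
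if $x$ lies in no tile. A center is then sated exactly when it gets a tile.
Each step selects the least index $j$ satisfying a Borel condition on the
relative positions of finitely many centers. Hence the rule $X\mapsto\psi$ is
measurable and translation-equivariant.

\begin{lemma}\label{lem.stuck}
If infinitely many $k$ are good and some center is unsated, then the set of
unclaimed sites has area at most $1$.
\end{lemma}

\begin{proof}
Let $\xi$ be unsated. Take a good $k$ so large that $\xi\in W_k$, let $s$ be
the $k$-seed in $W_k$, and put $D=B(s,r_k)$. Then $W_k\subset B(s,r_k/2)$, so
$\xi$ has a turn at stage $k$. Consider the tiles taken before this turn.

\emph{Each of them that meets $W_k$ lies in $D$.} For a tile of stage $k$ this
holds because the $k$-discs are disjoint. For an older tile it holds because
its diameter is less than $2r_{k-1}=r_k/2$.

Remove from $D$ the tiles that do not meet $W_k$, and let $U_0$ be the
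component of the remaining open set that contains $W_k$. A tile that does meet
$W_k$ is connected, lies in $D$ and avoids the other tiles, so it lies in
$U_0$. Remove these tiles from $U_0$ one by one, and then remove the remaining
centers other than $\xi$. By Lemma~\ref{lem.tiles}(b), what is left is a
domain $U$. It contains $\xi$ and every unclaimed site of $W_k\setminus X$.

Any tile $\xi+P_j\subset U$ would have been available to $\xi$, so
$\leb U\le1$ by Lemma~\ref{lem.tiles}(a). Thus the unclaimed part of $W_k$ has
area at most $1$. Let $k\to\infty$ through good values.
\end{proof}

\begin{lemma}\label{lem.sated}
For the Poisson process, a.s.\ all centers are sated and almost all sites are
claimed.
\end{lemma}

\begin{proof}
Let $p=\P\{0\text{ is unclaimed}\}$. For $u,v\in\Z^2$ put $Q_u=u+[0,1)^2$, and
let $m(u,v)$ be the expected area of the part of $Q_u$ allocated to centers in
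$Q_v$. By equivariance $m(0,v)=m(-v,0)$. Since tiles have area $1$, summing
over $v$ gives
\[ 1-p=\E\#\{\text{sated centers in }Q_0\}. \]
As $X$ has intensity $1$, the unsated centers have intensity $p$. Both
assertions are therefore equivalent to $p=0$.

Suppose that $p>0$. By ergodicity, an unsated center exists a.s. By
Lemmas~\ref{lem.seeds} and~\ref{lem.stuck}, the total unclaimed area is then
at most $1$ with positive probability, hence a.s., again by ergodicity. But
its expectation is $\int_{\R^2}p\,dx=\infty$, a contradiction.
\end{proof}

We have proved the following.

\begin{theorem}
The allocation $\psi$ is a deterministic, translation-equivariant function of
$X$. If $X$ is a Poisson process of intensity $1$ in $\R^2$, then a.s.\ every
center is sated, almost every site is claimed, and every territory is
connected. More precisely, each territory is a compact simple polygon of area
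$1$ with its center in its interior.
\end{theorem}

The appendix shows how to make the rule commute with rotations and reflections
as well.

\section{Further questions}

\emph{Size of territories.}
With additional randomness, the territory containing the origin can be made to
have diameter greater than $r$ with probability $O(1/r)$, and the exponent is
optimal \cite{HM}. Our argument gives no rate. Is $O(1/r)$ attainable with
connected territories and a deterministic rule?

\medskip\noindent
\emph{Local finiteness.}
Our territories are disjoint compact sets, so, as noted in \cite{HM}, they
cannot form a locally finite family. The second construction of \cite{HM} is
locally finite. Does it have an equally short deterministic version?

\medskip\noindent
\emph{The conformal allocation.}
Krikun \cite{Krikun} asked whether his territories are bounded, and whether
their closures can be made simply connected. The allocation above has both
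properties, but it is far less canonical than his, and it tells us nothing
about the geometry of his territories.

\section*{Appendix: rotations and reflections}

The coordinate axes enter the greedy procedure only through the orientation of
the tiles and the order of the turns. Both can be read off from $X$ instead.
Almost surely no three centers are collinear and different pairs of centers
are at different distances. Let $\xi'$ and $\xi''$ be the nearest and second
nearest other centers to $\xi$.

Let $g_\xi$ be the unique isometry that sends $0$ to $\xi$, the positive
horizontal axis to the ray from $\xi$ through $\xi'$, and the upper half-plane
to a half-plane containing $\xi''$. Offer $\xi$ the tiles $g_\xi(P_j)$ in
place of $\xi+P_j$.

Order the turns lexicographically by $(|\xi-\xi'|,|\xi-\xi''|)$. There are no
ties, since a tie between distinct centers $\xi$ and $\eta$ would force both
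$\xi'=\eta$ and $\xi''=\eta$.

The resulting rule commutes with all isometries. Lemma~\ref{lem.tiles} holds
for tiles in any orientation, and the other proofs are unchanged.

\end{document}
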